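\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Pairs of ternary forms and the Euler--Jacobi formula]{Identifiability of pairs of ternary forms via the Euler--Jacobi formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beorchia and Galuppi that a general pair of ternary forms has a unique simultaneous Waring decomposition exactly when its degrees are $(2,2)$ or $(2,3)$. By the inverse function theorem, uniqueness fails once a single pair has two decompositions, one of which is nondegenerate. We obtain such a pair from the intersection of two plane curves.
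\end{abstract}
\maketitle

\section{Introduction}

Waring's question on sums of powers of integers has a well known counterpart for polynomials: write a complex form $f$ of degree $d$ as
\[f=\ell_1^d+\dots+\ell_k^d,\]
with as few linear forms $\ell_i$ as possible. If the shortest expression is unique, then it serves as a normal form, and $f$ is called \emph{identifiable}. The book \cite{Lan} describes the role of this property in applications. A general form, that is, a form in a suitable dense Zariski open set, is seldom identifiable. Building on \cite{M}, Galuppi and Mella \cite{GM} showed that for $d\ge2$ this happens only for binary forms of odd degree, ternary quintics and quaternary cubics.

The simultaneous diagonalization of two quadrics suggests the same question for two forms that share their linear forms.

\begin{dfn}
Let $f$ and $g$ be forms of degrees $c$ and $d$. A \emph{decomposition} of $(f,g)$ with $k$ summands is an expression
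\[(f,g)=\sum_{i=1}^k(\lambda_i\ell_i^c,\mu_i\ell_i^d),\]
where the $\ell_i$ are linear forms and $\lambda_i,\mu_i\in\C$. The pair is \emph{$k$-identifiable} if it has exactly one such decomposition, up to the order of the summands. We say that \emph{the general pair is identifiable} if there is a $k$ for which the general pair is $k$-identifiable.
\end{dfn}

For ternary forms of equal degree, the number of summands required by a general pair was found by London \cite{London} and Terracini \cite{Ter}. Roberts \cite{Roberts} discovered that a general conic and a general cubic form an identifiable pair. Identifiability of binary forms was settled by Ciliberto and Russo \cite{CR}, and that of ternary forms with $d=c+1$ by Angelini, Galuppi, Mella and Ottaviani \cite[Theorem 5.1]{AGMO}. Beorchia and Galuppi \cite{BG} then completed the ternary case.

\begin{thm}[Beorchia--Galuppi]\label{thm:main}
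For integers $1\le c\le d$, the general pair of ternary forms of degrees $c$ and $d$ is identifiable precisely when $(c,d)=(2,2)$ or $(c,d)=(2,3)$.
\end{thm}

The proof in \cite{BG}, the only one we know of, takes place on the threefold $\p(\oo_{\p^2}(c)\oplus\oo_{\p^2}(d))$. Using two results of \cite{AGMO}, it bounds the number of decompositions from below by the degree of a tangential projection, and then by the degree of a degeneration of that projection. The degenerate map is restricted to a surface or to a curve, according to a congruence modulo $16$, and a genus is computed with the theorem of Arbarello and Cornalba on nodal curves \cite{AC}. The cases $d=c+1$, $(2,2)$ and $(3,3)$ are quoted from earlier work.

The proof given here uses none of these results, and it involves no projection, intersection theory on the threefold, or genus. Apart from standard facts, it rests on two nineteenth century theorems about the plane, recalled in Section \ref{sec:setup}: interpolation at general double points and the Euler--Jacobi formula. In Section \ref{sec:reduction} we observe that, to disprove identifiability, it suffices to find \emph{one} pair with two decompositions, as long as the Jacobian determinant of the problem is nonzero at the first. In Section \ref{sec:first} we find a first decomposition in which many summands contribute only to $g$. In Section \ref{sec:second} we trade some of these summands for new ones, using the linear relation among the $d$-th powers of the points of a complete intersection. This changes neither $f$ nor $g$.

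Two ideas are borrowed. Setting many of the $\lambda_i$ equal to zero, so that the problem splits into two linear systems of plane curves, is the specialization used in \cite{BG}. Complete intersections were used by Angelini and Chiantini \cite[Example 3.4]{AnC} to construct special ternary forms with two decompositions, which give non-normal points of secant varieties. What we add is that such a special example decides the \emph{general} case, because the space of all pairs is smooth, and that the construction applies to pairs if the two decompositions are allowed to share linear forms.

\section{Geometric setup}\label{sec:setup}

Let $R_e$ be the space of polynomials in $\C[\xi,\eta]$ of degree at most $e$, and put
\[a=\dim R_c=\binom{c+2}{2},\qquad b=\dim R_d=\binom{d+2}{2}.\]
For $p=(\xi,\eta)\in\C^2$ let $\ell_p=x_0+\xi x_1+\eta x_2$. The coefficients of $\ell_p^e$, as functions of $p$, are a basis of $R_e$. We may therefore identify the space of ternary forms of degree $e$ with the dual space $R_e^*$, in such a way that $\ell_p^e$ is evaluation at $p$.

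\begin{dfn}
Given $k$, define $\Phi:(\C^4)^k\to R_c^*\oplus R_d^*$ by
\[\Phi(z)=\sum_{i=1}^k(\lambda_i\ell_{p_i}^c,\mu_i\ell_{p_i}^d),\qquad z=(p_i,\lambda_i,\mu_i)_{i=1}^k.\]
We call $z$ \emph{regular} if the differential of $\Phi$ at $z$ is surjective. A \emph{permutation} of $z$ is a point obtained by reordering its $k$ triples.
\end{dfn}

Regularity is a Zariski open condition. It is described by the following version of Terracini's lemma.

\begin{lem}\label{lem:regular}
The point $z$ is regular if and only if $(0,0)$ is the only pair $(F,G)\in R_c\oplus R_d$ such that
\begin{equation}\label{eq:regular}
F(p_i)=G(p_i)=0\quad\text{and}\quad\lambda_i\nabla F(p_i)+\mu_i\nabla G(p_i)=0\qquad\text{for all }i.
\end{equation}
In particular, multiplying any $(\lambda_i,\mu_i)$ by a nonzero scalar preserves regularity.
\end{lem}
\begin{proof}
The pairing of $\Phi(z)$ with $(F,G)$ is $\sum_i(\lambda_iF(p_i)+\mu_iG(p_i))$. Equations \eqref{eq:regular} say that all partial derivatives of this function vanish at $z$, that is, that $(F,G)$ annihilates the image of the differential.
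\end{proof}

For disjoint finite sets $P,Q\subset\C^2$, let $L_e(2P,Q)$ be the space of polynomials in $R_e$ that vanish on $P\cup Q$ and whose gradient vanishes on $P$. Our first tool is the planar case of the Alexander--Hirschowitz theorem, which goes back to \cite{Campbell}; see \cite{BO} for a modern proof. We include simple points in the statement, since each general point imposes one condition on a nonzero space of polynomials.

\begin{thm}\label{thm:AH}
Let $P$ and $Q$ consist of general points, with $3|P|+|Q|\le\binom{e+2}{2}$. Then
\[\dim L_e(2P,Q)=\binom{e+2}{2}-3|P|-|Q|,\]
unless $(e,|P|,|Q|)$ is $(2,2,0)$ or $(4,5,0)$.
\end{thm}

A \emph{complete intersection of type $(u,v)$} will mean a set $\Gamma\subset\C^2$ of exactly $uv$ points that is the common zero set of two polynomials of degrees $u$ and $v$, whose Jacobian determinant $J$ vanishes nowhere on $\Gamma$. Our second tool is the formula behind the Cayley--Bacharach theorem; see \cite[Section 5.2]{GH}.

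\begin{thm}[Euler--Jacobi]\label{thm:EJ}
If $\Gamma$ is a complete intersection of type $(u,v)$, then $\sum_{p\in\Gamma}H(p)/J(p)=0$ for all $H\in R_{u+v-3}$. Equivalently,
\[\sum_{p\in\Gamma}\frac{1}{J(p)}\,\ell_p^{\,u+v-3}=0.\]
\end{thm}

\section{Problem reduction}\label{sec:reduction}

We start by passing from general pairs to special ones. Part (2) below is an elementary instance of Zariski's main theorem.

\begin{lem}\label{lem:criterion}
Suppose that the general pair is $k$-identifiable. Then:
\begin{enumerate}
\item regular points exist, $4k=a+b$, and $b\le3k$;
\item if $z$ is regular and $\Phi(z')=\Phi(z)$, then $z'$ is a permutation of $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Multiples of the forms $\ell_p$ are dense among linear forms, so $\Phi$ is dominant and hence has regular points. Its second component depends on $3k$ variables, so $b\le3k$. If $w\in(\C^4)^k$ is general, then $\Phi(w)$ is $k$-identifiable and its summands are nonzero. A nonzero summand $(\lambda\ell_p^c,\mu\ell_p^d)$ determines $(p,\lambda,\mu)$, so the fiber of $\Phi$ through $w$ consists of the permutations of $w$. In particular it is finite, and $4k=a+b$.

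For (2), take a sequence of general points $w'_j\to z'$. By the inverse function theorem at $z$, for large $j$ there are points $w_j\to z$ with $\Phi(w_j)=\Phi(w'_j)$. Each $w'_j$ is then a permutation of $w_j$. The same permutation occurs along a subsequence, and we pass to the limit.
\end{proof}

\begin{dfn}
We call $(c,d)$ \emph{admissible} if $k=(a+b)/4$ is an integer and $b\le3k$. In that case $b/3\le k\le b/2$, and we set
\[s=\left\lfloor\frac{b-k}{2}\right\rfloor\le k.\]
\end{dfn}

For $e=1,\dots,7$ the dimension of $R_e$ is $3,6,10,15,21,28,36$. Hence the admissible cases with $d\le7$ are
\begin{equation}\label{eq:list}
(2,2),\quad(2,3),\quad(3,3),\quad(4,5),\quad(6,6),\quad(6,7),\quad(7,7).
\end{equation}
The first three are classical. For completeness we include the standard arguments; compare \cite[Section 3]{AGMO} and \cite{CC}.

\begin{pro}\label{pro:small}
The general pair is identifiable for $(c,d)=(2,2)$ and $(2,3)$, and is not identifiable for $(c,d)=(3,3)$.
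\end{pro}
\begin{proof}
In the first two cases we show that, for general $z$, the pair $(f,g)=\Phi(z)$ determines the linear forms of any decomposition with $k$ summands, up to order and scalars. Their powers are linearly independent, so $(f,g)$ is $k$-identifiable. Then $\Phi$ is generically finite, hence dominant because $4k=a+b$, and the claim follows.

For $(2,2)$ we have $k=3$. Regard $f$ and $g$ as symmetric matrices. Since $f$ is invertible, in any decomposition with three summands the $\ell_i$ are a basis and the $\lambda_i$ are nonzero. The $\ell_i$ are then eigenvectors of $gf^{-1}$, with eigenvalues $\mu_i/\lambda_i$. For general $z$ this matrix has distinct eigenvalues.

For $(2,3)$ we have $k=4$. A quadratic form $K$, acting as a differential operator, kills both $f$ and $g$ if and only if $\sum_iK(\ell_i)(\lambda_i,\mu_i\ell_i)=0$ in $\C\oplus\C^3$. For the decomposition given by a general $z$, the four vectors $(\lambda_i,\mu_i\ell_i)$ are independent, so these $K$ form the pencil of conics with base points $p_1,\dots,p_4$. The conics through the points of any other decomposition with four summands also kill $f$ and $g$, and they form at least a pencil. So they form the same pencil, and the points are the same.

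For $(3,3)$ we have $k=5$. Given any $z$, choose a nonzero $K\in R_2$ vanishing at $p_1,\dots,p_5$, and a nonzero solution $(A,B)\in R_1\oplus R_1\cong\C^6$ of the five equations $\lambda_iA(p_i)+\mu_iB(p_i)=0$. Then $(KA,KB)$ satisfies \eqref{eq:regular}. Thus no point is regular, and Lemma \ref{lem:criterion}(1) applies.
\end{proof}

From now on $(c,d)$ is admissible and $d\ge5$. We will use a complete intersection of type $(u,v)$ made of $n$ points of the first decomposition and $r$ new points. The next lemma chooses these numbers.

\begin{lem}\label{lem:numbers}
There are positive integers $u,v,n,r$ with $u+v=d+3$ and $n+r=uv$ such that
\[u\le v\le u+2,\qquad\binom{v-1}{2}\le r\le s,\qquad r\le n\le k.\]
\end{lem}
\begin{proof}
For $d\le7$ take the following values.
\[\begin{array}{c|cc|ccc}
(c,d)&k&s&(u,v)&n&r\\\hline
(4,5)&9&6&(3,5)&9&6\\
(6,6)&14&7&(4,5)&14&6\\
(6,7)&16&10&(5,5)&16&9\\
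(7,7)&18&9&(5,5)&18&7
\end{array}\]
For $d\ge8$ take $u=\lfloor\frac{d+3}{2}\rfloor$, $v=\lceil\frac{d+3}{2}\rceil$, $r=\max\{uv-k,\binom{v-1}{2}\}$ and $n=uv-r\le k$. The inequality $uv\le2b/3$ holds, as it amounts to $d\ge8$ for even $d$ and to $d^2-6d\ge19$ for odd $d$. Since $b/3\le k\le b/2$, we get
\[uv-k\le\frac{2b}{3}-k\le\frac{b-k}{2},\qquad\binom{v-1}{2}\le\frac{d(d+2)}{8}\le\frac b4\le\frac{b-k}{2}.\]
Hence $r\le s$. Finally, either $n=k\ge s\ge r$, or $2r=(v-1)(v-2)\le uv$, which again gives $r\le n$.
\end{proof}

\section{The first decomposition}\label{sec:first}

Here we find a regular point at which $s$ summands do not contribute to $f$. The two linear systems in the proof are those of \cite[Sections 4 and 5]{BG}, up to one base point. The step with $M^2$ imitates the classical proofs of Theorem \ref{thm:AH}, surveyed in \cite{BO}.

\begin{pro}\label{pro:first}
There is a regular point with $\lambda_1=\dots=\lambda_s=0$.
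\end{pro}
\begin{proof}
The numbers $b-k$ and $a-k=3k-b$ are nonnegative and have sum $2k$. So we can write $b-k=2s+\varepsilon$ and $a-k=2t+\varepsilon$ with $t\ge0$ and $\varepsilon\in\{0,1\}$, and then
\[k=s+t+\varepsilon,\qquad a=3t+s+2\varepsilon,\qquad b=3s+t+2\varepsilon.\]
Take general sets $P=\{p_1,\dots,p_s\}$ and $Q=\{p_{s+1},\dots,p_{s+t}\}$. Put $(\lambda_i,\mu_i)=(0,1)$ on $P$ and $(\lambda_i,\mu_i)=(1,0)$ on $Q$. At these points, equations \eqref{eq:regular} say that
\[F\in\FF:=L_c(2Q,P)\quad\text{and}\quad G\in\GG:=L_d(2P,Q).\]
Since $b\ge21$, we have $s>0$ and $s+t\ge k-1\ge6$, so the exceptions in Theorem \ref{thm:AH} do not occur. Thus $\dim\FF=\dim\GG=2\varepsilon$. If $\varepsilon=0$ we are done.

Let $\varepsilon=1$, and choose bases $F_0,F_1$ of $\FF$ and $G_0,G_1$ of $\GG$. As last triple take $(p,1,1)$ with $p$ general. Up to scalars, there are unique nonzero $F_p\in\FF$ and $G_p\in\GG$ vanishing at $p$. Their gradients at $p$ are nonzero multiples of those of $F_1/F_0$ and $G_1/G_0$, so they are nonzero. If they are independent, we are done by Lemma \ref{lem:regular}. Suppose that they are dependent for general $p$. Then $F_1/F_0$ and $G_1/G_0$ have the same level curves near $p$. Hence $F_p$ and $G_p$ have the same irreducible component through $p$, say $M=0$, of degree $m$.

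We claim that this curve contains $P\cup Q$ and is smooth there. Let $q\in Q$. By Theorem \ref{thm:AH}, applied to $P\cup\{q\}$ and $Q\setminus\{q\}$, no nonzero element of $\GG$ is singular at $q$. So $G_0,G_1$ are local analytic coordinates at $q$, in which the curves of the pencil are the lines through the origin. Thus, for all $p\ne q$ near $q$, one irreducible component of $G_p$ contains both $p$ and $q$. This is a constructible condition on $p$, so it holds for general $p$. Therefore $M(q)=0$, and $\nabla M(q)\ne0$ because $M$ divides $G_p$. The same argument with $\FF$ deals with the points of $P$, and the claim follows.

If $2m\le d$, then $M^2$ is an element of $\GG$ singular at $p$, whereas $\nabla G_p(p)\ne0$. So $d\le2m-1$. On the other hand, $M\in R_m$ vanishes at $k$ general points. Since $G_p$ is singular on $P$ and $M$ is not, $G_p/M\in R_{d-m}$ vanishes at the $s>0$ general points of $P$. It follows that $d>m$, $k<\dim R_m$ and $s<\dim R_{d-m}$, so
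\[\frac{d(d+3)}{2}=b-1=k+2s\le\frac{m(m+3)}{2}+(d-m)(d-m+3).\]
This rearranges to $(d-m)(d+3-3m)\ge0$. Hence $3m\le d+3\le2m+2$, which gives $m\le2$ and $d\le3$, a contradiction.
\end{proof}

\begin{rmk}
In particular $\Phi$ is dominant. So in every admissible case other than $(3,3)$ the general pair has a finite, nonzero number of decompositions with $k$ summands. For $c=d$ this is in \cite{Ter}, and for $d=c+1$ in \cite{AGMO}. In \cite{BG} dominance is a working assumption and does not need to be proved.
\end{rmk}

\section{The second decomposition}\label{sec:second}

It remains to find a regular point whose image has another decomposition. Fix $u,v,n,r$ as in Lemma \ref{lem:numbers}.

\begin{lem}\label{lem:grid}
There is a nonempty Euclidean open set $\Omega\subset(\C^2)^n$ such that every $n$-tuple in $\Omega$ is contained in a complete intersection of type $(u,v)$.
\end{lem}
\begin{proof}
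The polynomials $U=\prod_{i=0}^{u-1}(\xi-i)$ and $V=\prod_{j=0}^{v-1}(\eta-j)$ cut out a grid, which is a complete intersection. As $v\le u+2$, exactly $\binom{v-1}{2}\le r$ of its points $(i,j)$ have $i+j>u$. So we can choose $n$ grid points with $i+j\le u$. The polynomial $\binom{\xi}{i}\binom{\eta}{j}$ equals $1$ at $(i,j)$, and vanishes at a grid point $(i',j')$ unless $i'\ge i$ and $j'\ge j$. By triangularity, the chosen points impose independent conditions on $R_u$, and so on $R_v$.

Consequently, if we move these $n$ points slightly, we can perturb $U$ and $V$ slightly so that they vanish at the moved points. The $uv$ transversal common zeros persist. The leading forms of $U$ and $V$ remain coprime, so by B\'ezout's theorem there are no other common zeros.
\end{proof}

\begin{pro}\label{pro:second}
There are a regular point $z$ and a point $z'$, not a permutation of $z$, such that $\Phi(z')=\Phi(z)$.
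\end{pro}
\begin{proof}
By Proposition \ref{pro:first}, the regular points form a dense Zariski open subset of the linear space $\lambda_1=\dots=\lambda_s=0$. In this space we can therefore choose a regular $z$ with distinct points $p_i$, with all $\mu_i\ne0$, and with $(p_1,\dots,p_n)\in\Omega$. Let $\{p_1,\dots,p_n,q_1,\dots,q_r\}$ be a complete intersection of type $(u,v)$. Since $u+v-3=d$, Theorem \ref{thm:EJ} gives a relation
\begin{equation}\label{eq:relation}
\sum_{i=1}^n\rho_i\ell_{p_i}^d=\sum_{i=1}^r\sigma_i\ell_{q_i}^d
\end{equation}
with nonzero coefficients. For $i\le r$ we have $\lambda_i=0$, because $r\le s$. By Lemma \ref{lem:regular}, we can rescale so that $(\lambda_i,\mu_i)=(0,\rho_i)$ for $i\le r$, and $z$ remains regular. Let $z'$ be the point whose $i$-th triple is
\[\begin{cases}
(q_i,\,0,\,\sigma_i)&\text{if }1\le i\le r,\\
(p_i,\,\lambda_i,\,\mu_i-\rho_i)&\text{if }r<i\le n,\\
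(p_i,\,\lambda_i,\,\mu_i)&\text{if }n<i\le k.
\end{cases}\]
The first components of $\Phi(z)$ and $\Phi(z')$ agree term by term, and the second components agree by \eqref{eq:relation}. The point $p_1$ does not occur in $z'$, so $z'$ is not a permutation of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:criterion}(1), only admissible cases can be identifiable, and only with $k=(a+b)/4$. By \eqref{eq:list}, those with $d\le4$ are settled in Proposition \ref{pro:small}. For $d\ge5$, Proposition \ref{pro:second} and Lemma \ref{lem:criterion}(2) show that the general pair is not identifiable.
\end{proof}

\end{document}
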